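\documentclass{article}

\newcommand{\kk}{{\bf k}}
\newcommand{\rr}{{\bf r}}
\newcommand{\OO}{{\bf O}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\II}{{\cal I}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\KK}{{\cal K}}
\newcommand{\PP}{{\cal P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\taur}{\tau^{\rr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\Spec}{\mathop{\rm Spec}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\centerline{\large \bf QUIVER SCHEMES AND SCHUBERT VARIETIES}
\centerline{\large \bf BY LONG DIVISION}
\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{2em}

\noindent
{\small {\sc abstract.}
Lakshmibai and Magyar proved that the rank conditions defining an orbit
closure of the equioriented quiver of type $A$ generate a prime ideal,
and that Zelevinsky's map identifies the resulting scheme with an open
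subset of a Schubert variety. We give an elementary proof, over any
field, which assumes nothing about the equations or singularities of
Schubert varieties. Its main step is long division of polynomials in
one variable.}
\vspace{2em}

\noindent
A sequence of composable matrices is determined, up to change of bases,
by the ranks of its products. Bounding these ranks gives an evident
system of determinantal equations. It is much less evident that they
generate a radical ideal.

Lakshmibai and Magyar \cite{LM} proved that they do. They carried the
equations to a flag variety by Zelevinsky's map \cite{Z}, and took the
ideal of a Schubert variety from Standard Monomial Theory. The simplest
later proof we know is that of Knutson, Miller and Shimozono
\cite[Theorem 1.14]{KMS}; see also \cite[Chapter 17]{MS}. It shortens
the comparison of equations, but starts from the theorem that rank
conditions define Schubert varieties as reduced schemes (Fulton
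\cite{F1}). The difficulty lies in that theorem. The equations of
Schubert varieties have also been obtained by Frobenius splitting
(Ramanathan \cite{R2}), and by Gr\"obner bases together with the
combinatorics of Schubert and Grothendieck polynomials (Knutson and
Miller \cite{KM}, Woo and Yong \cite{WY}).

In this paper we prove the whole result, including this input, from row
and column operations and the Nullstellensatz. We need no monomial
basis, term order, Hilbert series, cohomology or reduction modulo $p$.
Lift the Schubert variety to $GL(n)$, and consider the locus where the
minors fail to generate its ideal. A long division shows that this
locus is preserved by exchanging two adjacent columns. It is then
preserved by all of $GL(n)$, and so it is empty.

The plan of this argument is borrowed. Descending induction on Schubert
varieties goes back to Seshadri \cite{S}. Brion \cite[Lemma 8]{B1},
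\cite{B2} proves normality and Cohen-Macaulayness by showing, with
direct images of sheaves, that the locus of failure is invariant under
the whole group. Taking leading coefficients in one variable is the
geometric vertex decomposition of Knutson, Miller and Yong \cite{KMY},
which Knutson \cite{K} applied to Schubert varieties. Our contribution
is to combine these ideas into the short determination of the ideal in
\S2.3. The block matrix computation in \S2.2 is a variant of those in
\cite{LM} and \cite{KMS}.
\\[1em]
{\bf Contents.}
{\bf 1.} Zelevinsky's map \quad
1.1 Quiver varieties \quad
1.2 Schubert varieties \quad
1.3 The flag $\taur$ and the map $\zeta$ \quad
{\bf 2.} Determinantal ideals \quad
2.1 Corner minors on $GL(n)$ \quad
2.2 The main theorem \quad
2.3 Proof of the main theorem: long division \quad
2.4 Pl\"ucker coordinates and degeneracy schemes

\section{Zelevinsky's map}

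The field $\kk$ has any characteristic. We take it algebraically closed
except in Theorem 2.2, whose proof ends by removing this assumption.
We write $[m]=\{1,\ldots,m\}$.

\subsection{Quiver varieties}

Given integers $n_1,\ldots,n_h\geq 0$, let $Z$ be the affine space of
tuples $(A_1,\ldots,A_{h-1})$, where $A_i$ is an $n_{i+1}\times n_i$
matrix. Fix a point $(f_1,\ldots,f_{h-1})$ of $Z$, and let
$\rr=(r_{ij})$ be its {\it rank array}:
$$
r_{ij}=\rank(f_{j-1}\cdots f_i)\quad (i<j\leq h),\qquad
r_{ii}=n_i,\qquad r_{i,h+1}=0 .
$$
Such arrays index the orbits of $GL(n_1)\times\cdots\times GL(n_h)$ on
$Z$. Put
$$
\JJ(\rr)=\langle\, (r_{ij}+1)\mbox{-minors of } A_{j-1}\cdots A_i
\ \mid\ 1\leq i<j\leq h\,\rangle\ \subset\ \kk[Z].
$$
The zero set of this ideal is the {\it quiver variety} $Z(\rr)$.

\subsection{Schubert varieties}

Put $a_i=n_1+\cdots+n_i$, $a_0=0$ and $n=a_h$, and cut $[n]$ into
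consecutive {\it blocks} of sizes $n_1,\ldots,n_h$. In $G=GL(n)$, let
$B$ consist of the upper triangular matrices, $Q$ of the block upper
triangular matrices, and $\OO$ of the block lower triangular matrices
with identity blocks on the diagonal. For a closed set $X\subset G$,
write $\II(X)\subset\kk[G]$ for its vanishing ideal.

Let $\delta$ be the product of the leading principal minors of sizes
$a_1,\ldots,a_h$. By block Gaussian elimination, multiplication is an
isomorphism
$$
\OO\times Q\ \longrightarrow\ \{\delta\neq 0\}\subset G .
$$
So $\OO$ is also an open subset of $G/Q$, the {\it opposite cell}.

Let $\tau=(\tau_1\subset\cdots\subset\tau_h=[n])$ be a flag of subsets
with $\#\tau_i=a_i$. Choose a permutation matrix $w$ whose first $a_i$
columns are the unit vectors $e_l$, $l\in\tau_i$, for every $i$. The
{\it Schubert variety} $X(\tau)$ is the closure of $BwQ/Q$ in $G/Q$.
Its preimage in $G$ is the irreducible variety
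$\hX(\tau)=\overline{BwQ}$. Set
$$
Y(\tau)=X(\tau)\cap\OO=\hX(\tau)\cap\OO ,
$$
and let $\II(\tau)\subset\kk[\OO]$ be the vanishing ideal of $Y(\tau)$.

\head{Proposition.} {\it Restriction from $G$ to $\OO$ maps
$\II(\hX(\tau))$ onto $\II(\tau)$.}

\head{Proof.} Let $f\in\II(\tau)$. The function $Ag\mapsto f(A)$, for
$A\in\OO$ and $g\in Q$, is regular on $\{\delta\neq0\}$ and vanishes
there on $\hX(\tau)$. Multiplying it by a high power of $\delta$ gives
an element of $\II(\hX(\tau))$. This restricts to $f$, because
$\delta=1$ on $\OO$. $\bullet$

\subsection{The flag $\taur$ and the map $\zeta$}

Let $\taur_i$ consist of the first $i-1$ blocks, together with the last
$r_{ij}-r_{i,j+1}$ elements of the $j$-th block for each $j\geq i$.
With the convention $f_h=0$, we have
$$
r_{ij}-r_{i,j+1}=
\dim\,(\mbox{Im}(f_{j-1}\cdots f_i)\cap\mbox{Ker}\,f_j).
$$
This number lies between $0$ and $n_j$, weakly increases with $i$, and
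has sum $n_i$ over $j\geq i$. Hence $\taur$ is a flag of subsets as
above. It is the one used in \cite{LM}.

For an $n\times n$ matrix $x$ and $0\leq p,q\leq n$, let $x^{p,q}$ be
the {\it corner} of $x$ formed by the rows $>p$ and the columns
$\leq q$.

\head{Proposition.} {\it The variety $\hX(\taur)$ is stable under
multiplication by $Q$ on both sides. At a general point $x$ of it,
$$
\rank x^{a_{j-1},a_i}=\#(\taur_i\setminus[a_{j-1}])=
\left\{\begin{array}{ll}
r_{ij} & \mbox{if } i\leq j,\\
n_j+\cdots+n_i & \mbox{if } j\leq i.
\end{array}\right.
$$}

\head{Proof.} Stability on the right is clear. Let $N$ be the group of
block diagonal, lower triangular matrices in $G$. Each $\taur_i$ meets
each block in a final segment, so $N$ preserves the span of the $e_l$,
$l\in\taur_i$. That is, $Nw\subset wQ$. Since $BN$ is dense in $Q$, we
get $\overline{QwQ}=\overline{BwQ}$.

The rank of $x^{a_{j-1},a_i}$ is constant on $BwQ$, and the formula
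gives its value at $w$. $\bullet$
\medskip

Write $A_{kl}$, for $k>l$, for the blocks of the generic matrix $A$ of
$\OO$. {\it Zelevinsky's map} $\zeta:Z\to\OO$ is given by
$$
\zeta^*A_{kl}=A_{k-1}\cdots A_l .
$$
It is a closed embedding: $\zeta^*:\kk[\OO]\to\kk[Z]$ is onto, since
$\zeta^*A_{i+1,i}=A_i$. The kernel of $\zeta^*$ is generated by the
entries of the matrices
\begin{equation}\label{ker}
A_{kl}-A_{ki}A_{il},\qquad l<i<k .
\end{equation}
Indeed, these entries lie in the kernel, and modulo them each $A_{kl}$
equals $A_{k,k-1}\cdots A_{l+1,l}$.

\section{Determinantal ideals}

We use two facts about a matrix over a commutative ring. The ideal of
its $m$-minors is unchanged by invertible row and column operations.
Also, by Laplace expansion, its $(m+c)$-minors lie in the ideal of
$m$-minors of any submatrix obtained by deleting at most $c$ columns,
or at most $c$ rows.

\subsection{Corner minors on $GL(n)$}

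Let $R=\kk[G]$, and let $x$ now denote the generic matrix of $G$. By a
{\it Schubert subvariety of $G$} we mean an irreducible closed set $X$
with $BXB=X$. Let $\rho(p,q)$ be the rank of $x^{p,q}$ over the
function field $\kk(X)$, which is its maximal rank on $X$. Define
ideals of $R$ by
$$
\DD_{p,q}=\langle\,(\rho(p,q)+1)\mbox{-minors of }x^{p,q}\,\rangle,
\qquad \DD(X)=\sum_{p,q}\DD_{p,q}.
$$
Then $\DD(X)\subset\II(X)$, and $\DD_{n,q}=\DD_{p,0}=0$. Enlarging $X$
can only increase the ranks, so $X\subset X'$ implies
$\DD(X')\subset\DD(X)$.

Symmetry makes some corners redundant. The following is a form of
Fulton's reduction to the essential set \cite{F1}.

\head{Proposition.} {\it If $X$ is stable under permuting the columns
$\alpha+1,\ldots,\beta$, then
$$
\DD_{p,q}\subset\DD_{p,\alpha}+\DD_{p,\beta}
\qquad (\alpha\leq q\leq\beta).
$$
If $X$ is stable under permuting the rows $\alpha+1,\ldots,\beta$, then
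$\DD_{p,q}\subset\DD_{\alpha,q}+\DD_{\beta,q}$ for
$\alpha\leq p\leq\beta$.}

\head{Proof.} If $\rho(p,q)=\rho(p,\alpha)+q-\alpha$, then
$\DD_{p,q}\subset\DD_{p,\alpha}$ by Laplace expansion. Otherwise some
column $l$ of $x^{p,n}$, with $\alpha<l\leq q$, lies in the
$\kk(X)$-span of the first $l-1$ columns. By symmetry, so does each of
the columns $l,\ldots,\beta$. Then $\rho(p,q)=\rho(p,\beta)$, and
$\DD_{p,q}\subset\DD_{p,\beta}$. The same argument applies to the rows,
read from the bottom up. $\bullet$

\subsection{The main theorem}

As in \cite{LM}, vanishing ideals over a finite field refer to points
over its algebraic closure.

\head{Theorem.} {\it (Lakshmibai-Magyar) Over any field $\kk$, the
ideal $\JJ(\rr)$ is prime and equals the vanishing ideal of $Z(\rr)$.
The map $\zeta$ induces an isomorphism of reduced, irreducible schemes
$$
Z(\rr)=\Spec(\kk[Z]/\JJ(\rr))\ \cong\
\Spec(\kk[\OO]/\II(\taur))=Y(\taur).
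$$}

\head{Proof.} First let $\kk$ be algebraically closed. In \S2.3 we show
that every Schubert subvariety $X$ of $G$ satisfies
$$
\II(X)=\DD(X). \leqno(*)
$$
Take $X=\hX(\taur)$. By Proposition 1.3 it is stable under permuting
rows or columns within a block. So by Proposition 2.1, $\DD(X)$ is the
sum of the $\DD_{a_{j-1},a_i}$ for $1\leq i,j\leq h$. Let $\KK_{ij}$ be
the image of $\DD_{a_{j-1},a_i}$ in $\kk[\OO]$. By $(*)$ and
Proposition 1.2,
$$
\II(\taur)=\sum_{i,j}\KK_{ij}.
$$
Here $\KK_{ij}$ is generated by minors of the matrix $M_{ij}$ formed by
the block rows $j,\ldots,h$ and block columns $1,\ldots,i$ of $A$.
Their size is one more than the rank given in Proposition 1.3.

The upper right block of $M_{ii}$ is an identity matrix of size $n_i$.
Use it to clear the rest of its block row and block column. The
remaining blocks become the matrices (\ref{ker}) for this $i$, so their
entries generate the ideal $\KK_{ii}$ of $(n_i+1)$-minors. Hence
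$\mbox{Ker}\,\zeta^*\subset\II(\taur)$.

Now apply $\zeta^*$ to $M_{ij}$. If $j\leq i$, the block columns before
the $j$-th are right multiples of the $j$-th. Clearing them leaves only
$n_j+\cdots+n_i$ columns, so $\zeta^*\KK_{ij}=0$. If $i<j$, all block
columns are right multiples of the $i$-th, and all block rows are left
multiples of the $j$-th. Clearing leaves the single block
$A_{j-1}\cdots A_i$, whose $(r_{ij}+1)$-minors therefore generate
$\zeta^*\KK_{ij}$. Thus $\zeta^*\II(\taur)=\JJ(\rr)$, and so
\begin{equation}\label{main}
\II(\taur)=(\zeta^*)^{-1}\JJ(\rr).
\end{equation}
This gives the isomorphism. The set $Y(\taur)$ contains $\zeta(0)$ and
is open in the irreducible variety $X(\taur)$. Therefore $\II(\taur)$
is prime, and so is $\JJ(\rr)$. By the Nullstellensatz, $\JJ(\rr)$ is
the vanishing ideal of $Z(\rr)$.

For arbitrary $\kk$, apply this over $\overline{\kk}$. An ideal of
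$\kk[Z]$ is the contraction of its extension to $\overline{\kk}[Z]$.
Hence $\JJ(\rr)$ is prime, it is the vanishing ideal of the
$\overline{\kk}$-points of $Z(\rr)$, and (\ref{main}) holds over $\kk$.
If $\kk$ is infinite, the $\kk$-points give the same vanishing ideals:
they are dense in $B$, hence in $Y(\taur)$, hence in $Z(\rr)$.

It remains to establish $(*)$.

\subsection{Proof of the main theorem: long division}

We use induction on the codimension of $X$. For $X=G$ both sides of
$(*)$ are zero. So let $X\neq G$, and assume $(*)$ for all Schubert
subvarieties strictly containing $X$. Write $\II=\II(X)$,
$\DD=\DD(X)$, and
$$
\CC=\{\,c\in R\ \mid\ c\,\II\subset\DD\,\}.
$$
Our goal is $1\in\CC$. Let $G$ act on $R$ by $(gf)(x)=f(xg)$. The
ideals $\II$ and $\DD$ are $B$-stable, and hence so is $\CC$.

\head{Lemma 1.} {\it $\CC\neq0$.}

\head{Proof.} Otherwise $\DD=0$, since $\DD\subset\CC$. Then none of
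the determinants $\det x^{n-q,q}$ vanishes identically on $X$. As $X$
is irreducible, it meets the open set where they are all non-zero. By
Gaussian elimination, this dense set is the single double coset
$Bw_0B$, with $w_0$ the antidiagonal permutation matrix. So $X=G$, a
contradiction. $\bullet$
\medskip

Fix $1\leq q<n$. Let $s$, $u(t)$ and $v(\eps)$ agree with the identity
matrix except in rows and columns $q,q+1$, where they are
$$
s=\left(\begin{array}{cc}0&1\\1&0\end{array}\right),\qquad
u(t)=\left(\begin{array}{cc}1&0\\t&1\end{array}\right),\qquad
v(\eps)=\left(\begin{array}{cc}1&-\eps\\0&1\end{array}\right).
$$
The substitution $x\mapsto xu(t)$ adds $t$ times column $q+1$ to column
$q$. It defines an automorphism $\theta$ of $R[t]$ fixing $t$. For
$m\neq q$, both $s$ and $u(t)$ act on $x^{p,m}$ by invertible column
operations, so
\begin{equation}\label{stable}
s\DD_{p,m}=\DD_{p,m},\qquad \theta(\DD_{p,m}[t])=\DD_{p,m}[t]
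\qquad (m\neq q).
\end{equation}
Consider the ideals $\DD_t=\theta(\DD[t])\subset\II_t=\theta(\II[t])$
of $R[t]$. An element of $\II_t$ vanishes at every
$(y,z)\in G\times\kk$ with $yu(z)\in X$.

\head{Lemma 2.} {\it If $F=F_0+F_1t+\cdots+F_dt^d$ lies in $\II_t$,
then $F_d\in s\II$.}

\head{Proof.} We must show that $F_d(y)=0$ for $y\in Xs$. For
$\eps\neq0$,
$$
v(\eps)\,u(1/\eps)=
\left(\begin{array}{cc}0&-\eps\\1/\eps&1\end{array}\right)\in sB,
$$
so $y\,v(\eps)\,u(1/\eps)\in X$. Thus $\eps^dF(yv(\eps),1/\eps)$ is a
polynomial in $\eps$ which vanishes for all $\eps\neq0$. Its value at
$\eps=0$ is $F_d(y)$. $\bullet$

\head{Lemma 3.} {\it For every $b\in s\DD$ there is $b'\in R$ with
$bt+b'\in\DD_t$.}

\head{Proof.} The elements $b\in R$ with this property form an ideal.
So we may take $b=s\Delta$, where $\Delta$ is one of the minors
generating some $\DD_{p,m}$. If $m\neq q$, then $bt\in\DD_t$ by
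(\ref{stable}). If $m=q$ and $\Delta$ avoids column $q$, then
$b=\Delta=\theta\Delta$, and again $bt\in\DD_t$. If $m=q$ and $\Delta$
uses column $q$, then linearity in that column gives
$\theta\Delta=bt+\Delta$. $\bullet$

\head{Lemma 4.} {\it If $Xs\neq X$, then $\II_t\cap R\subset\DD_t$.}

\head{Proof.} Let $P\subset G$ be the group of matrices whose entries
below the diagonal are zero, except possibly in position $(q+1,q)$. It
is irreducible, and $B\,u(\kk)$ is dense in it. Hence
$$
X'=\overline{X\,u(\kk)}=\overline{XP}
$$
is a Schubert subvariety with $X'P=X'$. It contains both $X$ and $Xs$,
so the inductive hypothesis gives $\II(X')=\DD(X')\subset\DD$.

An element $F\in\II_t\cap R$ vanishes on $Xu(\kk)$, and so on $X'$.
Since $X'P=X'$, every coefficient of $\theta^{-1}F=F(xu(-t))$ vanishes
on $X'$ too. Therefore $\theta^{-1}F\in\DD[t]$. $\bullet$

\head{Lemma 5.} {\it $s\,\CC\subset\sqrt{\CC}$.}

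\head{Proof.} Suppose $Xs=X$. Then
$\DD_{p,q}\subset\DD_{p,q-1}+\DD_{p,q+1}$ by Proposition 2.1, so
$s\DD=\DD$ by (\ref{stable}). Also $s\II=\II$, and hence $s\,\CC=\CC$.

Suppose $Xs\neq X$, and let $c\in s\,\CC$, so that
$c\cdot s\II\subset s\DD$. We claim that
$$
c^dF\in\DD_t\qquad\mbox{for all $F\in\II_t$ of degree at most $d$ in $t$.}
$$
For $d=0$ this is Lemma 4. For $d>0$, Lemma 2 gives $cF_d\in s\DD$, and
then Lemma 3 gives an element $L=cF_d\,t+b'$ of $\DD_t$. The remainder
$$
cF-t^{d-1}L
$$
lies in $\II_t$ and has degree at most $d-1$. The claim follows by
induction on $d$.

Apply the claim to $F=\theta f$ with $f\in\II$, and set $t=0$. We
obtain $c^df\in\DD$. Since $\II$ is finitely generated, some power of
$c$ lies in $\CC$. $\bullet$
\medskip

Thus $\sqrt{\CC}$ is stable under $B$ and under every adjacent
transposition $s$. These generate $G$, so the zero set of $\CC$ is
stable under all right translations. By Lemma 1 it is not the whole of
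$G$, so it is empty. Hence $1\in\CC$, which proves $(*)$ and completes
the proof of Theorem 2.2. $\bullet$

\subsection{Pl\"ucker coordinates and degeneracy schemes}

The description of $\II(\taur)$ which \cite{LM} draws from Standard
Monomial Theory is now a consequence. For $\sigma\subset[n]$ of size
$a_i$, let $p_\sigma$ be the minor of $A$ with rows $\sigma$ and
columns $[a_i]$. Order subsets of equal size by comparing their
increasing listings term by term.

\head{Proposition.} {\it $\II(\taur)$ is generated by the $p_\sigma$
with $\#\sigma=a_i$ and $\sigma\not\leq\taur_i$, for $1\leq i\leq h$.}

\head{Proof.} Let $\PP$ be the ideal they generate. These minors vanish
on $BwQ$, because $B$ is upper triangular. So $\PP\subset\II(\taur)$.

Conversely, fix $i,j$, put $\rho=\#(\taur_i\setminus[a_{j-1}])$, and
work over $\kk[\OO]/\PP$. In the exterior algebra on $e_1,\ldots,e_n$,
let $W$ be the span of the monomials with at most $\rho$ indices
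greater than $a_{j-1}$. The wedge of the first $a_i$ columns of $A$ is
$\sum_{\sigma\leq\taur_i}p_\sigma e_\sigma$, which lies in $W$.
Contraction with a linear form preserves $W$. Contracting with rows of
$A^{-1}$, we see that the wedge of any $\rho+1$ of these columns lies
in $W$. So the $(\rho+1)$-minors of $M_{ij}$ are zero, that is,
$\KK_{ij}\subset\PP$. $\bullet$
\medskip

Fulton's universal degeneracy schemes \cite{F2} are schemes $Z(\rr)$
for the dimensions $(1,2,\ldots,m,m,\ldots,2,1)$; see
\cite[\S2.4]{LM}. By Theorem 2.2 they are reduced and irreducible.
Schubert varieties are normal and Cohen-Macaulay in every
characteristic \cite{RR}, \cite{R1}. So, as in \cite{LM}, the
isomorphism of Theorem 2.2 passes these two properties on to every
$Z(\rr)$. This last deduction is the only one in the paper that relies
on a quoted theorem about Schubert varieties.

\end{document}
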